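\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[The Integral Moonshine Module via Valuation Rings]{The Self-Dual Integral Form of the Moonshine Module via Valuation Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moonshine; integral form; Leech lattice; valuation ring}
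\subjclass[2020]{17B69; 20C10; 20C34}

\begin{document}

\begin{abstract}
We give a short proof of Carnahan's theorem that the moonshine module has a self-dual integral form with monster symmetry, including its uniqueness statement. The main new point is that over a valuation ring, a fixed-point free automorphism of the Leech lattice vertex operator algebra preserves exactly one self-dual form. This makes the local forms of the moonshine module canonical, and the integral form is obtained by intersecting them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a new proof that the moonshine module $V^\natural$ has a self-dual $\bZ$-form whose automorphism group is the monster $\bM$. The result is due to Carnahan \cite[Theorem~3.22]{C19}, who also characterized the form by its base changes to eight cyclotomic rings $\bZ[1/pq,e^{\pi i/pq}]$. Our Theorem~\ref{thm:main} contains the whole of this statement.

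The first form of $V^\natural$ with monster symmetry was the rational form of Frenkel, Lepowsky and Meurman \cite{FLM}. Borcherds and Ryba \cite{BR96} refined it to a self-dual form over $\bZ[1/2]$, and proposed an orbifold of order~3 as a way to reach the prime~2. Dong and Griess \cite{DG12} found monster-invariant forms over $\bZ$, without control of their discriminants. Self-duality matters because of Ryba's modular moonshine conjecture \cite{R96}, whose proof in \cite{BR96,B98,B99} assumed a self-dual form at every prime.

Carnahan's construction, the only one we know of, starts from an observation of Abe, Lam and Yamada \cite{ALY}: certain orbifolds of order $pq$ of the Leech lattice vertex operator algebra $V_\Lambda$ are again isomorphic to $V_\Lambda$. He develops abelian intertwining algebras over rings to get a form of $V^\natural$ for each $pq$, and obtains monster symmetry from two local subgroups. He then constructs isomorphisms between these forms using $p$B-pure elementary abelian subgroups of $\bM$, and joins them by several rounds of faithfully flat and Zariski gluing.

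We keep two of these ideas, namely the orbifolds of order $pq$ and the generation of $\bM$ by two local subgroups. The rest is replaced by the following steps:
\begin{enumerate}
\item Extension. Over a valuation ring $\cO$ of $\bC$ containing $1/n$, a self-dual form extends uniquely along a $\bZ/n\bZ$-graded extension, provided it preserves a lattice in a single weight space (Lemma~\ref{lem:unique} and Proposition~\ref{prop:extend}). This is a computation with invertible modules, as in Kummer theory.
\item Rigidity. Every self-dual $\cO$-form of $V_\Lambda$ is a torus translate of the standard one, so a fixed-point free automorphism preserves exactly one of them (Proposition~\ref{prop:leech} and Corollary~\ref{cor:rigid}).
\item Intersection. The first two steps single out a monster-invariant self-dual form $A(\cO)\subset V^\natural$ for every $\cO$ (Theorem~\ref{thm:local}). The integral form consists of the rational vectors that lie in all $A(\cO)$.
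\end{enumerate}
All of our forms of $V^\natural$ are subsets of one vector space, and they are compared by equality. We therefore need no gluing data, no abelian intertwining algebras over rings, no automorphism group schemes, and no $p$B-pure subgroups of rank two. Rigidity also supplies a compatibility that is needed in \cite{C19}; see Remark~\ref{rem:agree}.

No result of \cite{C19} is used. The only integrality theorem we quote is the existence of the standard self-dual form of $V_\Lambda$. The other inputs concern vertex operator algebras over $\bC$ or $\bQ$, or are standard facts about the Leech lattice, the Conway group and the monster, and we state them where they are needed. Whether $V^\natural$ has other self-dual integral forms is a question we do not address.

\section{Cyclic orbifolds over valuation rings}

The aim of this section is to classify the self-dual forms of $V_\Lambda$ over a valuation ring, and to carry them through cyclic orbifolds. We write $e(r)=\exp(2\pi i r)$, and use the following conventions.
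\begin{enumerate}
\item A vertex operator algebra $W=\bigoplus_{k\ge0}W_k$ is defined over $\bC$, has $W_0=\bC\unit$, and has a non-degenerate symmetric invariant bilinear form with $(\unit,\unit)=1$. This form is unique \cite{Li94}, so isomorphisms preserve it. Distinct weight spaces are orthogonal, the operators $L_{\pm1}^{(i)}=L_{\pm1}^i/i!$ are adjoint to each other, and the adjoint of a mode of $u\in W_k$ is
\begin{equation}\label{eq:adjoint}
(u_m)^\dagger=(-1)^k\sum_{i\ge0}\big(L_1^{(i)}u\big)_{2k-i-m-2}.
\end{equation}
Since $u=u_{-1}\unit$, it follows that
\begin{equation}\label{eq:pairing}
(u,v)\unit=(u_{-1})^\dagger v\qquad\text{for }u,v\in W_k.
\end{equation}
\item The letter $\cO$ denotes a valuation ring of $\bC$, that is, a subring containing $x$ or $1/x$ for each $x\in\bC^\times$. Such a ring is local and integrally closed in $\bC$, and its finitely generated torsion-free modules are free. Every local subring of $\bC$ is dominated by some $\cO$, and the integral closure in $\bC$ of a subring is the intersection of the $\cO$ containing it \cite[Chapter~5]{AM}.
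\end{enumerate}

\subsection{Forms and products of submodules}

\begin{defn}
Let $R$ be a subring of $\bC$. An $R$-lattice in a finite dimensional complex vector space $E$ is a finitely generated projective $R$-submodule $L$ with $L\otimes_R\bC=E$. An $R$-form of $W$ is a sum $A=\bigoplus A_k$ of $R$-lattices $A_k\subset W_k$ that contains $\unit$ and the conformal vector $\omega$, and is closed under all products $u_mv$. It is self-dual if it is equal to $A^\vee=\{w\in W \mid (w,A)\subset R\}$.
\end{defn}

A self-dual form $A$ has $A_0=R\unit$. It is preserved by $L_{-1}^{(i)}$, because $L_{-1}^{(i)}a=a_{-i-1}\unit$, and hence by the adjoint $L_1^{(i)}$. In particular, it has a M\"obius structure in the sense of \cite{C19}. We refer to the following immediate fact as \emph{maximality}: if $A=A^\vee$, $A\subset B$ and $(B,B)\subset R$, then $B=A$.

For weight-graded $\cO$-submodules $I,J\subset W$, let $I\cdot J$ be the span of all $x_my$ with $x\in I$, $y\in J$, $m\in\bZ$. In such products, a homogeneous vector $v$ stands for $\cO v$. We call $I$ \emph{translation stable} if $I\cdot\unit=I$. The first two parts of the next lemma are familiar over fields; see \cite{DM97} and \cite[Section~4.5]{LL}.

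\begin{lem}\label{lem:products}
The product of graded submodules has the following properties:
\begin{enumerate}
\item For homogeneous $x,y\in W$, the two families $\{(x_ay)_b\}_{a,b\in\bZ}$ and $\{x_ay_b\}_{a,b\in\bZ}$ generate the same subgroup of $\Hom(W_k,W)$. Hence the product is associative.
\item If $J$ is translation stable, then so is $I\cdot J$. If both $I$ and $J$ are, then $I\cdot J=J\cdot I$.
\item If $A$ is a self-dual $\cO$-form and $A\cdot I\subset I$, then $I=\fa A$ for an $\cO$-submodule $\fa\subset\bC$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=\Hom(W_k,W)$. For large $N$, weak associativity gives
\[(z+w)^NY(x,z+w)Y(y,w)=(z+w)^NY(Y(x,z)y,w)\]
on $W_k$. Here $Y(x,z)Y(y,w)\in H((z))((w))$ and $Y(Y(x,z)y,w)\in H((w))((z))$. The element $z+w$ is a unit in both $\bZ((z))((w))$ and $\bZ((w))((z))$, and the substitution $z\mapsto z+w$ is invertible over $\bZ$. Thus none of these operations changes the group generated by the coefficients, which proves~(1). Part~(2) follows from associativity and the skew-symmetry formula $Y(x,z)y=e^{zL_{-1}}Y(y,-z)x$.

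For (3), let $\fa=\{c\in\bC\mid c\unit\in I\}$. Then $\fa A\subset I$, and $(A,I)\subset\fa$ by \eqref{eq:adjoint} and \eqref{eq:pairing}. The coordinates of a vector with respect to a basis of $A_k$ are its inner products with the dual basis, which also lies in $A_k$. Hence $I\subset\fa A$.
\end{proof}

\subsection{Extending a self-dual form from a fixed-point subalgebra}

Let $g$ be an automorphism of $W$ of order $n>1$, and assume $1/n\in\cO$. Write $W^{(i)}$ for the $e(i/n)$-eigenspace, and assume that each $W^{(i)}$ is nonzero, as it will be in our applications. A $g$-stable self-dual $\cO$-form $A$ is the direct sum of the translation stable submodules $A^{(i)}=A\cap W^{(i)}$, and $A^{(i)}$ is perfectly paired with $A^{(-i)}$ in each weight. In particular, $A^g=A^{(0)}$ is a self-dual form of $W^g$.

\begin{lem}\label{lem:unique}
Let $A$ and $B$ be $g$-stable self-dual $\cO$-forms of $W$. Then $A^{(i)}\cdot A^{(j)}=A^{(i+j)}$ for all $i,j$. If $A^g=B^g$, then $A=B$.
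\end{lem}

\begin{proof}
The perfect pairing and \eqref{eq:pairing} give $\unit\in A^{(i)}\cdot A^{(-i)}$. Therefore
\begin{equation}\label{eq:insert}
J\subset A^{(i)}\cdot\big(A^{(-i)}\cdot J\big)
\end{equation}
for every graded submodule $J$, and taking $J=A^{(i+j)}$ proves the first claim.

Suppose $A^g=B^g$. By Lemma~\ref{lem:products}(3), applied in $W^g$, we have $A^{(-i)}\cdot B^{(i)}=\fa A^g$ for some $\fa$. The $n$-th power of this module is $(A^{(-i)})^n\cdot(B^{(i)})^n\subset A^g\cdot B^g=A^g$. Thus $c^n\in\cO$ for all $c\in\fa$, so $\fa\subset\cO$. Now \eqref{eq:insert} gives $B^{(i)}\subset A^{(i)}$, and $A=B$ by maximality.
\end{proof}

In the last paragraph of the next proof we write $\unit$ as a sum of products and reassociate, a device also used in \cite[Section~2.3]{C19}.

\begin{prop}\label{prop:extend}
Let $D$ be a self-dual $\cO$-form of $W^g$. Suppose that the weight-preserving modes of elements of $D$ preserve an $\cO$-lattice in the lowest weight space $W^{(1)}_k$ of $W^{(1)}$. Then $D=A^g$ for a $g$-stable self-dual $\cO$-form $A$ of $W$.
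\end{prop}

\begin{proof}
Let $v$ be a member of a basis of this lattice, and let $v'\in W^{(-1)}_k$ be the corresponding member of the dual basis. Both have lowest weight in their eigenspaces, so both are killed by $L_1$, and $v'$ is orthogonal to $L_{-1}W$. For homogeneous $a\in D$, formula \eqref{eq:adjoint} and skew-symmetry give
\[(a,v_mv')=\pm(v_{2k-m-2}\,a,v')=\pm(a_{2k-m-2}\,v,v')\in\cO.\]
Thus $v\cdot v'\subset D$ by self-duality, while $\unit\in v\cdot v'$ by \eqref{eq:pairing}. The translation stable modules $I=v\cdot D$ and $J=v'\cdot D$ therefore satisfy
\[D\cdot I=I,\qquad D\cdot J=J,\qquad I\cdot J=(v\cdot v')\cdot D=D.\]
By Lemma~\ref{lem:products}(3), we have $I^n=\fa D$ and $J^n=\fb D$, and then $\fa\fb=\cO$. An invertible module over a local ring is principal, so $\fa=c\cO$ with $c\in\bC^\times$. After dividing $v$ by an $n$-th root of $c$, we have $I^n=D$. Then
\[A=D\oplus I\oplus\cdots\oplus I^{n-1}\]
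is $g$-stable, closed under products, and generated by $D$ and $v$.

By \eqref{eq:adjoint}, the adjoints of the modes of these generators preserve $A$, so the modes themselves preserve $A^\vee$. Lemma~\ref{lem:products}(1) then gives $A\cdot A^\vee\subset A^\vee$. Since $A^\vee\cap W^g=D$ contains $\unit$, we get $A\subset A^\vee$.

Finally, fix $0<i<n$ and a weight $l$. Since $\unit\in I^i\cdot I^{n-i}$, Lemma~\ref{lem:products}(1) writes the identity operator on $W_l$ as a finite sum of weight-preserving operators $x_ay_b$, with homogeneous $x\in I^i$ and $y\in I^{n-i}$. Each $y_b$ maps $W_l^{(i)}$ into some weight space $W^g_m$, and maps $A^\vee\cap W_l^{(i)}$ into $D_m$. The sum of the corresponding modules $x_aD_m$ is thus a finitely generated submodule of $A\cap W_l^{(i)}$ that spans $W_l^{(i)}$ over $\bC$ and contains $A^\vee\cap W_l^{(i)}$. Hence $A$ is a form and $A=A^\vee$.
\end{proof}

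\subsection{Self-dual forms of the Leech lattice vertex operator algebra}

The Leech lattice $(\Lambda,\langle\,,\rangle)$ is unimodular, has minimal norm $4$, and is spanned by its vectors of norm~$4$ \cite{CS}. The algebra $V_\Lambda$ is graded by $\Lambda$, and its weight one space is $\bC\otimes\Lambda$, with invariant form $-\langle\,,\rangle$. The usual vectors $e^\alpha$ satisfy
\begin{equation}\label{eq:lattice}
Y(e^\alpha,z)e^\beta=\pm z^{\langle\alpha,\beta\rangle}\exp\Big(\sum_{m>0}\frac{\alpha(-m)}{m}z^m\Big)e^{\alpha+\beta}.
\end{equation}
They generate a self-dual $\bZ$-form $(V_\Lambda)_\bZ$; see \cite{B86}, \cite[Section~3]{DG12}, and \cite{M15} for the conformal vector. Its $R$-span $(V_\Lambda)_R$ is called the standard $R$-form.

By \cite{DN}, we have $\Aut V_\Lambda=T\cdot O(\hat\Lambda)$. The torus $T=\Hom(\Lambda,\bC^\times)$ acts through the $\Lambda$-grading, and is the kernel of a surjection $s\mapsto\bar s$ onto $O(\Lambda)$. The finite group $O(\hat\Lambda)$ permutes the vectors $\pm e^\alpha$, and meets $T$ in $\Hom(\Lambda,\pm1)$. If $\bar s$ fixes no nonzero vector, then $1-\bar s$ is surjective on $T$, so all lifts of $\bar s$ are conjugate under $T$. In particular, $s$ is then conjugate to an element of $O(\hat\Lambda)$.

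\begin{prop}\label{prop:leech}
Every self-dual $\cO$-form $B$ of $V_\Lambda$ is equal to $t(V_\Lambda)_\cO$ for some $t\in T$.
\end{prop}

\begin{proof}
A weight-preserving mode of an element of $B$ preserves each lattice $B_k$, so its eigenvalues lie in $\cO$. For $h\in B_1$, the eigenvalues of $h_0$ are the numbers $\langle h,\alpha\rangle$ with $\alpha\in\Lambda$. Hence $B_1\subset\cO\otimes\Lambda$, and equality holds by maximality. It follows that every polynomial function on $\Lambda$ with integer coefficients, acting through the $\Lambda$-grading, preserves $B$.

Let $\alpha$ have norm $4$, and put $E=\bC e^\alpha+\bC e^{-\alpha}$. Any degree $\beta\ne\pm\alpha$ that occurs in weight two has norm $0$ or $4$. The vectors $\beta\mp\alpha$ are then nonzero of norm less than $16$, hence primitive. So there are affine functions $f_\pm\colon\Lambda\to\bZ$ with $f_\pm(\pm\alpha)=0$ and $f_\pm(\beta)=1$. The product over all such $\beta$ of the polynomials $1-f_+f_-$ acts in weight two as the orthogonal projection onto $E$. Therefore $B\cap E$ is a self-dual lattice in $E$.

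Choose $x=ae^\alpha+be^{-\alpha}\in B\cap E$ such that $a$ and $b$ generate the two coordinate projections of $B\cap E$. This is possible because the elements failing either condition form a proper submodule, and no module is the union of two proper submodules. By \eqref{eq:lattice},
\[x_1x=\pm ab\,\alpha(-1)^2\unit.\]
If $\langle\alpha,\lambda\rangle=1$, the weight-preserving mode of this vector has eigenvalue $\pm ab$ on $e^\lambda$. Thus $ab\in\cO$, and $B\cap E\subset\cO ae^\alpha+\cO a^{-1}e^{-\alpha}$. The vectors $e^{\pm\alpha}$ are isotropic with inner product $\pm1$, so maximality gives equality.

Consider the set of $\alpha\in\Lambda$ such that $B$ contains $ae^\alpha$ and $a^{-1}e^{-\alpha}$ for some $a\in\bC^\times$. It is a subgroup, by the leading term of \eqref{eq:lattice}, and it contains the vectors of norm $4$. It is therefore all of $\Lambda$. Define $t\in T$ by choosing such a value $a$ on each member of a basis of $\Lambda$. Then $B$ contains every $te^\alpha$, so it contains $t(V_\Lambda)_\cO$, and we conclude by maximality.
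\end{proof}

\begin{cor}\label{cor:rigid}
If $s\in\Aut V_\Lambda$ and $\bar s$ fixes no nonzero vector, then $s$ preserves exactly one self-dual $\cO$-form $B_s$ of $V_\Lambda$. This form is preserved by the normalizer of $\langle s\rangle$, and it is the standard form when $s\in O(\hat\Lambda)$.
\end{cor}

\begin{proof}
We may assume $s\in O(\hat\Lambda)$. The stabilizer of the standard form in $T$ is $\Hom(\Lambda,\cO^\times)$, so the self-dual forms are parametrized by $\Hom(\Lambda,\bC^\times/\cO^\times)$. An element fixed by $s$ kills the finite index subgroup $(1-\bar s)\Lambda$. It is trivial, because $\bC^\times/\cO^\times$ is torsion-free.
\end{proof}

\subsection{Twisted modules and orbifolds}\label{sec:orbifold}

\begin{defn}
An automorphism $s$ of $V_\Lambda$ is \emph{free of order $n$} if it has order $n$ and all eigenvalues of $\bar s$ are primitive $n$-th roots of unity.
\end{defn}

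Let $s$ be free of order $n$, where $n$ is a prime or a product of two distinct primes. We recall the irreducible $s$-twisted module from \cite{L85} and \cite[Section~4]{DL96}. After conjugation by $T$, we may assume that $s$ is the lift of $\bar s$ used there, which permutes the $e^\alpha$ up to roots of unity. Then $V_\Lambda(s)=S\otimes M$. Here $S$ is the Fock space generated by twisted Heisenberg operators $\alpha(-r)$ with $r\in\frac1n\bZ_{>0}$, and $M$ is a representation of a finite group $G$ with $(\dim M)^2=\det(1-\bar s)$. The vertex operators are
\[Y(e^\alpha,z)=c_\alpha z^{-\langle\alpha,\alpha\rangle/2}E^-(\alpha,z)E^+(\alpha,z)\otimes g_\alpha,\qquad E^\pm(\alpha,z)=\exp\Big(-\sum_{\pm r>0}\frac{\alpha(r)}{r}z^{-r}\Big),\]
where $g_\alpha\in G$, and $c_\alpha$ is a unit in the integral closure of $\bZ[1/n]$. For a suitable primitive $n$-th root of unity $\zeta$, we have
\begin{equation}\label{eq:commute}
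E^+(\alpha,z)E^-(\beta,w)=\prod_{j=0}^{n-1}\big(1-\zeta^j(w/z)^{1/n}\big)^{\langle\bar s^j\alpha,\beta\rangle}\,E^-(\beta,w)E^+(\alpha,z).
\end{equation}
Each eigenspace of $\bar s$ has dimension $24/\varphi(n)$, so the lowest weight of $V_\Lambda(s)$ is
\begin{equation}\label{eq:weight}
\frac{1}{4n^2}\cdot\frac{24}{\varphi(n)}\sum_{\substack{0<j<n\\ \gcd(j,n)=1}}j(n-j)=\begin{cases}1+1/n,& n\text{ prime},\\ 1-1/n,& \text{otherwise}.\end{cases}
\end{equation}

\begin{lem}\label{lem:twisted}
If $1/n\in\cO$, then there are $\cO$-lattices in the weight spaces of $V_\Lambda(s)$ whose sum is preserved by all modes of elements of $B_s$.
\end{lem}

\begin{proof}
For the lift chosen above, $B_s$ is the standard form. Let $M_\cO$ be a $G$-stable lattice in $M$, and let $S_\cO\subset S$ be the $\cO$-algebra generated by the coefficients of the series $E^-(\beta,w)$. These series are multiplicative in $\beta$, so it is enough to let $\beta$ run over a basis of $\Lambda$. Thus $S_\cO$ is finitely generated in each degree, and taking logarithms shows that it spans $S$. By \eqref{eq:commute}, the modes of each $e^\alpha$ preserve $S_\cO\otimes M_\cO$.

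It remains to show that if the modes of $x,y\in V_\Lambda$ preserve $S_\cO\otimes M_\cO$, then so do the modes of each $x_my$. We may assume that $x$ and $y$ are eigenvectors for $s$, since the modes of distinct eigencomponents are indexed by distinct cosets of $\bZ$. For $a,b\in\frac1n\bZ$ in the appropriate cosets, the twisted Jacobi identity reads
\[\sum_{i\ge0}\binom ai(x_{m+i}y)_{a+b-i}=\sum_{i\ge0}(-1)^i\binom mi\big(x_{a+m-i}\,y_{b+i}-(-1)^my_{b+m-i}\,x_{a+i}\big).\]
Since $\binom ai\in\bZ[1/n]$, and $x_my=0$ for large $m$, the claim follows by descending induction on~$m$.
\end{proof}

By \eqref{eq:weight}, the orbifold theory of \cite[Section~5]{EMS} applies to $s$; see also \cite[Theorem~2.1]{ALY}. It says that $U=V_\Lambda^s$ has exactly $n^2$ irreducible modules $U^{i,j}$, which are simple currents with fusion group $(\bZ/n\bZ)^2$. The weights of $U^{i,j}$ lie in $ij/n+\bZ$, we have $V_\Lambda(s^i)=\bigoplus_jU^{i,j}$, and $U^{0,j}$ is the $e(j/n)$-eigenspace of $s$. Let $H$ be a subgroup of order $n$ that is isotropic, meaning that $ij=0$ on $H$. Then
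\[U_H=\bigoplus_{(i,j)\in H}U^{i,j}\]
is an $H$-graded, simple, holomorphic, $C_2$-cofinite vertex operator algebra extending $U$. Its structure as a simple extension is unique up to rescaling the summands \cite[Proposition~5.3]{DM04a}. The subgroup $i=0$ gives $V_\Lambda$. The subgroup $j=0$ gives the orbifold $V_\Lambda/s$, which has an automorphism $s^*$ acting by $e(i/n)$ on $U^{i,0}$.

\begin{prop}\label{prop:orbifold}
If $1/n\in\cO$, then $V_\Lambda/s$ has a unique $s^*$-stable self-dual $\cO$-form whose intersection with $U$ is $B_s\cap U$.
\end{prop}

\begin{proof}
The module $U^{1,0}$ is the sum of the integral weight spaces of $V_\Lambda(s)$. Lemma~\ref{lem:twisted} therefore verifies the hypothesis of Proposition~\ref{prop:extend} for $D=B_s\cap U$. Uniqueness is Lemma~\ref{lem:unique}.
\end{proof}

\section{Forms of the moonshine module}

We now apply these results to $V=V^\natural$, first over valuation rings and then over $\bZ$. Let $P=\{2,3,5,7,13\}$. We call $n$ \emph{admissible} if $n=pq$ for distinct $p,q\in P$, and $n\notin\{65,91\}$. We use the following known facts.
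\begin{enumerate}
\item[(F1)] $\Aut V=\bM$, and $V$ has an $\bM$-stable $\bQ$-form $V_\bQ$ on which the bilinear form is positive definite \cite[Chapter~12]{FLM}.
\item[(F2)] If $n\in P$ or $n$ is admissible, then $\Lambda$ has an isometry whose eigenvalues are all primitive $n$-th roots of unity. For $n\in P$ it is unique up to conjugacy \cite{ATLAS}. Its lifts have order $n$ \cite[Lemma~12.1]{B92}, so the same statements hold for free automorphisms of $V_\Lambda$.
\item[(F3)] If $\sigma$ is free of order $p\in P$, then $V_\Lambda/\sigma\cong V$ \cite{FLM,CLS,ALY}, and $\sigma^*$ lies in the class $p$B \cite{C18}.
\item[(F4)] For $p\in P$ and $g$ in class $p$B, the normalizer $N(g)$ of $\langle g\rangle$ is a maximal subgroup of $\bM$. It has shape $p^{1+24/(p-1)}.G_p$, where $G_p$ acts faithfully and irreducibly on $p^{24/(p-1)}$ \cite{ATLAS,W88,DLP}. In particular, $N(g)/\langle g\rangle$ has trivial center.
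\end{enumerate}

\subsection{Orbifolds of order $p$ and $pq$}

This subsection takes place entirely over $\bC$.

\begin{defn}
For $p\in P$, a \emph{$p$-chart} is an isomorphism $\phi\colon V_\Lambda^\sigma\to V^g$, where $\sigma$ is free of order $p$, and $g\in\bM$ has order $p$.
\end{defn}

\begin{lem}\label{lem:charts}
Let $\sigma$ be free of order $p\in P$.
\begin{enumerate}
\item Let $g$ be an automorphism of order $p$ of a simple vertex operator algebra $W$. Any isomorphism $V_\Lambda^\sigma\to W^g$ extends to an isomorphism $V_\Lambda\to W$ if $W_1\ne0$, and to an isomorphism $V_\Lambda/\sigma\to W$ if $W_1=0$. The extension identifies $\langle g\rangle$ with $\langle\sigma\rangle$ or $\langle\sigma^*\rangle$, respectively.
\item Every automorphism of $V_\Lambda^\sigma$ extends to an automorphism of $V_\Lambda$ normalizing $\langle\sigma\rangle$.
\item Any two $p$-charts with source $V_\Lambda^\sigma$ differ by an element of $\bM$. For each of them, $g$ lies in class $p$B, and the chart identifies $\Aut V_\Lambda^\sigma$ with $N(g)/\langle g\rangle$.
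\end{enumerate}
\end{lem}

\begin{proof}
The eigenspaces of $g$ are inequivalent irreducible $W^g$-modules \cite{DM97}. They have integral weights and are closed under fusion, so they form an isotropic subgroup of order $p$ in $(\bZ/p\bZ)^2$. The only such subgroups are the two axes, and (F3) shows that the weight one space tells them apart. Uniqueness of simple current extensions now gives the required isomorphism. By Schur's lemma, $\langle g\rangle$ is the pointwise stabilizer of $W^g$, and this finishes~(1). Parts (2) and (3) follow by taking $W=V_\Lambda$ and $W=V$.
\end{proof}

The next lemma is due to \cite[Section~4]{ALY} when $n$ is even, and \cite{C19} observes that the argument also works for odd $n$. We include the proof.

\begin{lem}\label{lem:ALY}
Let $s$ be free of admissible order $n=pq$, and put $U=V_\Lambda^s$ and $W=V_\Lambda/s$. Then $W\cong V_\Lambda$, and $s^*$ is free of order $n$. There are commuting elements $g,h\in\bM$ of orders $p,q$, and charts
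\[\phi\colon V_\Lambda^{s^q}\to V^g,\qquad\psi\colon W^{(s^*)^p}\to V^h,\]
which restrict to the same isomorphism from the common subalgebra $U$ to $V^{gh}$.
\end{lem}

\begin{proof}
We have $U_1=0$. By \eqref{eq:weight}, the module $U^{i,0}$ can have vectors of weight one only if $i$ is prime to $n$. In that case $\det(1-\bar s^i)=1$, because the $n$-th cyclotomic polynomial takes the value $1$ at $1$. Thus the weight one space of $V_\Lambda(s^i)$ is the degree $1/n$ part of the Fock space, of dimension $24/\varphi(n)$. It lies in $U^{i,0}$, the only summand with integral weights. Hence $\dim W_1=24$, and $s^*$ acts on $W_1$ by primitive $n$-th roots of unity. A holomorphic $C_2$-cofinite vertex operator algebra of central charge $24$ with $\dim W_1=24$ is isomorphic to $V_\Lambda$ \cite[Theorem~3 and (1.1)]{DM04b}.

Let $H$ be the isotropic subgroup of pairs $(i,j)$ with $q\mid i$ and $p\mid j$. Let $g$ and $h$ act on the summand $U^{i,j}$ of $U_H$ by $e(i/n)$ and $e(j/n)$. The fixed-point subalgebras of $g$, $h$ and $gh$ are $V_\Lambda^{s^q}$, $W^{(s^*)^p}$ and $U$, as extensions of $U$. By \eqref{eq:weight}, $U_H$ has no vectors of weight one, so $U_H\cong V$ by Lemma~\ref{lem:charts}(1) and (F3).
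\end{proof}

\begin{rem}\label{rem:agree}
No isomorphism $V_\Lambda\to W$ is the identity on $U$, since the two algebras are sums of different irreducible $U$-modules. It is therefore not automatic that their standard forms have the same intersection with $U$. In the proof of \cite[Lemma~3.2]{C19}, this compatibility is obtained by taking the two embeddings of $V_\Lambda$ to coincide on $U$. We deduce it from rigidity instead, in \eqref{eq:agree} below.
\end{rem}

\subsection{Monster symmetry over valuation rings}

\begin{thm}\label{thm:local}
For each valuation ring $\cO$ of $\bC$, there is a unique $\bM$-stable self-dual $\cO$-form $A(\cO)$ of $V$ such that
\[A(\cO)^g=\phi\big(B_\sigma\cap V_\Lambda^\sigma\big)\]
for every $p$-chart $\phi\colon V_\Lambda^\sigma\to V^g$ with $1/p\in\cO$.
\end{thm}

\begin{proof}
Let $\phi$ be such a chart. By Lemma~\ref{lem:charts}(1) and Proposition~\ref{prop:orbifold}, there is a unique $g$-stable self-dual form $A_\phi$ of $V$ with $A_\phi^g=\phi(B_\sigma\cap V_\Lambda^\sigma)$. By Lemma~\ref{lem:charts}(2) and Corollary~\ref{cor:rigid}, every automorphism of $V^g$ preserves $A_\phi^g$. Uniqueness then shows that $N(g)$ preserves $A_\phi$. We must show that $A_\phi$ is $\bM$-stable and independent of $\phi$.

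Suppose $n=pq$ is admissible and invertible in $\cO$, and take $s,U,W,g,h,\phi,\psi$ as in Lemma~\ref{lem:ALY}. By Proposition~\ref{prop:orbifold}, the form $B_s\cap U$ extends to an $s^*$-stable self-dual form of $W$. But $W\cong V_\Lambda$ has only one such form, namely $B_{s^*}$. Hence
\begin{equation}\label{eq:agree}
B_s\cap U=B_{s^*}\cap U.
\end{equation}
Corollary~\ref{cor:rigid} also gives $B_{s^q}=B_s$ and $B_{(s^*)^p}=B_{s^*}$. Thus $A_\phi$ and $A_\psi$ have the same intersection with $V^{gh}$. Both are stable under $gh\in N(g)\cap N(h)$, so $A_\phi=A_\psi$ by Lemma~\ref{lem:unique}. This form is preserved by the two distinct maximal subgroups $N(g)$ and $N(h)$, and hence by $\bM$.

By (F2) and Lemma~\ref{lem:charts}(3), the form attached to any other $p$-chart is an $\bM$-translate of $A_\phi$, and likewise for $q$. So all $p$-charts and all $q$-charts give the same $\bM$-stable form. Finally, $\cO$ is local, so one of $2$ and $3$ is invertible in it. This prime has admissible product with every other element of $P$, and the theorem follows.
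\end{proof}

\subsection{Forms over cyclotomic rings}

For a number field $F\subset\bC$, let $V_F$ be the $F$-span of $V_\bQ$.

\begin{lem}\label{lem:rational}
Let $\phi\colon V_\Lambda^\sigma\to V^g$ be a $p$-chart with $\sigma\in O(\hat\Lambda)$. If $e(1/2p)\in F$, then $\phi\big((V_\Lambda)_F^\sigma\big)=V_F^g$.
\end{lem}

\begin{proof}
We first check that both $F$-forms are stable under $\Aut V^g$. For $V_F^g$, this follows from Lemma~\ref{lem:charts}(3). For the other, by Lemma~\ref{lem:charts}(2) it suffices to consider an element $ty$ normalizing $\langle\sigma\rangle$, with $t\in T$ and $y\in O(\hat\Lambda)$. Put $\tau=y\sigma y^{-1}$. Then $t\tau t^{-1}\tau^{-1}$ lies in $T\cap O(\hat\Lambda)=\Hom(\Lambda,\pm1)$, so $t^2$ is trivial on $(1-\bar\tau)\Lambda\supset p\Lambda$. Thus $t^{2p}=1$, and $ty$ preserves $(V_\Lambda)_F$.

Each $\gamma\in\Aut(\bC/F)$ defines two $\gamma$-semilinear automorphisms $\gamma_1,\gamma_2$ of $V^g$, which fix the respective $F$-forms pointwise. Both commute with $\Aut V^g$, so $\gamma_1\gamma_2^{-1}$ is a central element of $\Aut V^g=N(g)/\langle g\rangle$. By (F4), $\gamma_1=\gamma_2$. Taking the vectors fixed by all $\gamma$ gives the result.
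\end{proof}

\begin{defn}
Let $n=pq$ be admissible, and put $R_n=\bZ[1/n,e(1/2n)]$. In Lemma~\ref{lem:ALY}, choose $s\in O(\hat\Lambda)$, and identify $W$ with $V_\Lambda$ in such a way that $s^*\in O(\hat\Lambda)$. We define $C_n\subset V$ to be the span of the products $x_mx'$, where $m\in\bZ$ and
\[x\in X=\phi\big((V_\Lambda)_{R_n}^{s^q}\big),\qquad x'\in X'=\psi\big((V_\Lambda)_{R_n}^{(s^*)^p}\big).\]
For each positive integer $m$, we set
\[\Gamma_m=V_\bQ\cap\bigcap_{\cO\ni1/m}A(\cO).\]
\end{defn}

By construction, $\Gamma_m$ is graded, $\bM$-stable and closed under products. It contains $\unit$ and $\omega$, and its inner products lie in $\bZ[1/m]$.

\begin{prop}\label{prop:cyclotomic}
If $n$ is admissible, then $\Gamma_n$ is a self-dual $\bZ[1/n]$-form of $V$, and $C_n=R_n\Gamma_n$.
\end{prop}

\begin{proof}
Put $R=R_n$, and let $F$ be its fraction field. Lemma~\ref{lem:rational} gives $C_n\subset V_F$. The valuation rings containing $1/n$ are exactly those containing $R$. For each of them, Theorem~\ref{thm:local} gives $\cO X=A(\cO)^g$ and $\cO X'=A(\cO)^h$. The first claim of Lemma~\ref{lem:unique}, applied to $gh$, then gives
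\[\cO C_n=A(\cO).\]
It follows that $C_n$ spans $V_F$ and has inner products in $R$. Each of its weight spaces therefore lies between a free lattice and the dual of that lattice, so it is a lattice over the Dedekind ring $R$. Its discriminant is a unit at each prime $\fp$, as we see by choosing $\cO$ to dominate $R_\fp$. Thus $C_n=C_n^\vee$, and maximality yields
\begin{equation}\label{eq:Cn}
C_n=V_F\cap\bigcap_{\cO\ni1/n}A(\cO).
\end{equation}
In particular, $C_n\cap V_\bQ=\Gamma_n$.

Let $\gamma\in\Aut(\bC)$ act semilinearly on $V$ and $V_\Lambda$ through their rational forms. Then $\gamma\phi\gamma^{-1}$ is another $p$-chart, and it takes $(V_\Lambda)_R^{s^q}$ to $\gamma X$. By Theorem~\ref{thm:local} and \eqref{eq:Cn}, we have $\gamma X\subset C_n$. The same holds for $X'$. Since \eqref{eq:Cn} shows that $C_n$ is closed under products, $C_n$ is stable under $\operatorname{Gal}(F/\bQ)$.

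The field $F$ is unramified away from $n$, so $R$ has $\bZ[1/n]$-bases $\{b_i\}$ and $\{b_i'\}$ that are dual under the trace form. Any $x\in C_n$ then satisfies
\[x=\sum_ib_i'\sum_{\gamma\in\operatorname{Gal}(F/\bQ)}\gamma(b_ix)\in R\Gamma_n.\]
Hence $C_n=R\Gamma_n$. The weight spaces of $\Gamma_n$ are thus $\bZ[1/n]$-lattices whose discriminants are units in $R$, and therefore in $\bZ[1/n]$.
\end{proof}

By maximality, $C_n$ is the only self-dual $R_n$-form of $U_H\cong V$ that contains $X$ and $X'$. The form $V^\natural[1/pq,e(1/2pq)]$ of \cite[Definition~3.4]{C19} is defined as a self-dual form of $U_H$ containing these parts of the two standard forms. It is therefore our $C_{pq}$, and we use the same notation for it.

\subsection{The integral form}

It remains to remove the denominators.

\begin{thm}\label{thm:main}
The moonshine module has a unique self-dual $\bZ$-form $V^\natural_\bZ$ with the property that
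\[V^\natural_\bZ\otimes_\bZ\bZ[1/pq,e(1/2pq)]\cong V^\natural[1/pq,e(1/2pq)]\]
for all admissible $pq$. Its automorphism group is $\bM$. Explicitly, $V^\natural_\bZ=\Gamma_1=C_6\cap C_{35}$.
\end{thm}

\begin{proof}
If $n$ is admissible and $m\ge1$, then $\Gamma_n[1/m]$ is a self-dual $\bZ[1/nm]$-form contained in $\Gamma_{nm}$, so the two are equal by maximality. Every valuation ring contains $1/6$ or $1/35$, so $\Gamma_m=\Gamma_{6m}\cap\Gamma_{35m}$ for all $m$. Therefore
\[\Gamma_1[1/m]=\Gamma_6[1/m]\cap\Gamma_{35}[1/m]=\Gamma_{6m}\cap\Gamma_{35m}=\Gamma_m.\]
In particular, $\Gamma_1$ spans $V_\bQ$. Its inner products are integers, so its weight spaces are $\bZ$-lattices. Their discriminants are units in both $\bZ[1/6]$ and $\bZ[1/35]$, so $\Gamma_1$ is a self-dual $\bZ$-form. It is $\bM$-stable, and any of its automorphisms extends to $V$, so $\Aut\Gamma_1=\bM$. For every admissible $n$, Proposition~\ref{prop:cyclotomic} gives $R_n\Gamma_1=R_n\Gamma_n=C_n$.

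Now let $\Gamma\subset V$ be any $\bZ$-form with $\Gamma\otimes R_n\cong C_n$ for $n=6$ and $n=35$. These isomorphisms extend to automorphisms of $V$, and $C_n$ is $\bM$-stable, so $R_n\Gamma=C_n$. Since $\Gamma$ is free and $R_6\cap R_{35}=\bZ$, we obtain $\Gamma=C_6\cap C_{35}$. This proves uniqueness and the explicit formula.
\end{proof}

\begin{cor}
Each weight space of $V^\natural_\bZ$ is a positive definite unimodular lattice on which $\bM$ acts by isometries. In weight two, this lattice has rank $196884$.
\end{cor}

\begin{proof}
We have $V^\natural_\bZ\subset V_\bQ$, so positivity follows from (F1).
\end{proof}

\end{document}
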